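\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\emph{\textbf{#1}}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\key}{\kappa}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Wk}{\mathcal{W}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Tz}{\mathring{T}}

\begin{document}

\title[Demazure positivity with two parameters]{Demazure positivity for nonsymmetric Macdonald polynomials\\ with two parameters}
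\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assaf and Gonz\'alez gave a nonnegative formula for the Demazure expansion of type A nonsymmetric Macdonald polynomials at $t=0$. We remove the restrictions on $t$ and on the type. For every level $k\in\{1,2,\ldots,\infty\}$, we show that $E_\mu(x;q,t)$ expands nonnegatively into the Demazure--Lusztig deformations of the level $k$ affine Demazure characters. At $k=\infty$, these are the nonsymmetric Hall--Littlewood polynomials. The expansion is an explicit sum over alcove walks confined to the level $k$ alcove. At $t=0$, each surviving walk contributes one Demazure character, whose index is read from the points where the walk meets the boundary. The positivity extends to unequal parameters and to Koornwinder polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \newword{nonsymmetric Macdonald polynomials} $E_\mu(x;q,t)$ are indexed by the weights of a root system and form a basis for the group algebra of the weight lattice \cite{Che95,Mac03}. At $q=t=0$ they become the \newword{Demazure characters} $\key_\mu$, and at $q=0$ they become the \newword{nonsymmetric Hall--Littlewood polynomials}. Sanderson \cite{San00} in type A, and Ion \cite{Ion03} in the dual untwisted types, identified $E_\mu(x;q,0)$ with an affine Demazure character of level one.

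Assaf \cite{Ass18} proved in type A that the coefficients of
\begin{equation}\label{e:AG}
E_b(x;q,0)=\sum_a K_{a,b}(q)\,\key_a
\end{equation}
lie in $\mathbb N[q]$. Assaf and Gonz\'alez \cite{AG19} made this explicit. They built a Demazure crystal on semistandard key tabloids, and wrote $K_{a,b}(q)$ as a sum over the highest weight tabloids that a lowering algorithm carries to weight $a$. They closed with the problems of treating other root systems and of saying something when $t\neq0$.

Much more is now known at $t=0$. Affine crystals and filtrations behind Eq.~\eqref{e:AG} appear in \cite{AG20}. Blasiak, Morse and Pun \cite{BMP} extended the expansion to a class of nonsymmetric Catalan functions, and Mandelshtam, Niergarth and Singh \cite{MNS} proved atom positivity for permuted basements. In the dual untwisted types, Ion's theorem and the decomposition theorems of \cite{LLM02,Jos03} imply that $E_\mu(x;q,0)$ is a nonnegative sum of affine Demazure characters of any given level. In the untwisted types that are not simply laced, Naoi \cite{Nao12} proved such a statement for Weyl modules, which correspond to antidominant $\mu$, and a crystal model for all $\mu$ is given in \cite{LNSSS}. For $t\neq0$, one approach has been to modify the polynomials by a nonsymmetric plethysm \cite{BHMPS}. The atom positivity conjectured there was disproved by Alexandersson \cite{Ale26}.
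\smallskip

In this paper, we leave the polynomials alone and deform the basis. Some deformation is necessary, since
\begin{equation}\label{e:neg}
E_{(0,1)}(x;q,t)=\key_{(0,1)}-\frac{t(1-q)}{1-qt}\,\key_{(1,0)} .
\end{equation}
Demazure characters are obtained from dominant monomials by applying the Demazure operators $\pi_c$. We replace $\pi_c$ by the Demazure--Lusztig operator $G_c=(1-t)\pi_c+t\sigma_c$, where $\sigma_c$ is the simple reflection. Doing so for the affine Lie algebra at level $k$ gives a basis $H^{(k)}_\nu(x;q,t)$. We write $k=\infty$ for the finite-dimensional Lie algebra, and in this case $H^{(\infty)}_\nu=E_\nu(x;0,t)$. Our main result, proved in Corollary~\ref{cor:pos}, is the following.

\begin{theorem*}
For every untwisted or dual untwisted affine root system, every weight $\mu$ and every level $k\in\{1,2,\ldots,\infty\}$, the coefficients of
\[ E_\mu(x;q,t)=\sum_\nu K^{(k)}_{\nu,\mu}(q,t)\,H^{(k)}_\nu(x;q,t) \]
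are sums of products of $q^{\pm1}$, $t$, $1-t$ and $1/(1-q^at^b)$ with $a,b\geq1$. In particular, they are nonnegative for $0<q<1$ and $0\le t\le 1$.
\end{theorem*}

Eq.~\eqref{e:AG} is the case of type A with $k=\infty$ and $t=0$. The theorem follows from a formula. Ram and Yip \cite{RY11} expanded $E_\mu$ into monomials as a sum over folded alcove walks, in which each fold contributes a factor $(1-t)/(1-z_j)$. We keep only the walks confined to the level $k$ alcove, and at each fold on its boundary we replace this factor by the operator $R_c(z_j)=G_c+(1-t)z_j/(1-z_j)$. This is Theorem~\ref{thm:main}, whose notation is explained in \S\ref{sec:walks}.

\begin{theorem*}
Summing over the $k$-confined walks $J$, we have
\[ E_\mu(x;q,t)=\sum_{J} q^{\hgt(J)}\,t^{\df(J)}\prod_{j\in J^\circ}\frac{1-t}{1-z_j}\;R_{c_1}(z_{j_1})\cdots R_{c_m}(z_{j_m})\,x^{\wt(J)} . \]
\end{theorem*}

At $t=0$, the operator $R_c(z_j)$ becomes $\pi_c$. Corollary~\ref{cor:zero} then gives a Demazure expansion that requires neither a crystal nor a search for lowest weights.

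\begin{theorem*}
The polynomial $E_\mu(x;q,0)$ is a sum of level $k$ Demazure characters multiplied by powers of $q$, with one term for each $k$-confined walk whose folds follow edges of the quantum Bruhat graph.
\end{theorem*}

Finally, Theorem~\ref{thm:koorn} covers the remaining affine root systems.

\begin{theorem*}
The expansion at every level remains nonnegative for unequal Hecke parameters and for nonsymmetric Koornwinder polynomials, whenever $0<q<1$ and all Hecke parameters lie in $(0,1]$.
\end{theorem*}

Our starting point is the intertwiner construction of Knop \cite{Kno97} and Cherednik, in the form given by Ram and Yip \cite{RY11} and by Orr and Shimozono \cite{OS18}. The passage from alcove walks to the quantum Bruhat graph at $t=0$ is taken from \cite{OS18}, which builds on work of Lenart. Walks confined to the dominant chamber occur in the product rules of Schwer \cite{Sch06} and Yip \cite{Yip12}, and confinement to a level $k$ alcove is familiar from level-restricted one-dimensional sums. Ion \cite{Ion08} identified the $E_\nu(x;0,t)$ with a standard basis of a Hecke module, and the bare positivity at $k=\infty$ can also be derived from that description. Our contribution is the formula at all levels with both parameters. Its main ingredient is Lemma~\ref{lem:boundary}, which converts a step through the boundary into an operator acting on the left.

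\section{Macdonald polynomials}
\label{sec:mac}

We follow the conventions of \cite{RY11,OS18}. In \S\ref{sec:roots}, we fix the root data. In \S\ref{sec:ops}, we introduce the Demazure--Lusztig operators at each level. In \S\ref{sec:inter}, we recall the construction of $E_\mu$ by intertwiners.

\subsection{Root systems and alcoves}
\label{sec:roots}

Let $\Phi$ be a finite, irreducible, reduced root system with simple roots $\alpha_1,\ldots,\alpha_r$, weight lattice $P$ and Weyl group $W$. Let $\varphi$ be the root whose coroot is the highest coroot. We fix one of two affinizations:
\begin{itemize}
\item[(u)] \newword{untwisted}: $\vartheta$ is the highest root, and $d_\gamma=1$ for all $\gamma\in\Phi$;
\item[(d)] \newword{dual untwisted}: $\vartheta=\varphi$, and $d_\gamma=|\gamma|^2/|\varphi|^2$.
\end{itemize}
In both cases $d_\vartheta=d_\varphi=1$. The vectors $\gamma^*=d_\gamma\gamma^\vee$ form a root system with Weyl group $W$. We denote its root lattice by $M$ and the height of $\gamma^*$ by $h(\gamma)$.

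We work in the group algebra $\K[P]$ over $\K=\mathbb Q(q,t^{1/2})$, with basis $x^\lambda$. We put $\alpha_0=\delta-\vartheta$ and $x^\delta=q$. For $\mathfrak{gl}_n$, all polynomials below are homogeneous, so the identities for $\mathfrak{sl}_n$ lift to $P=\mathbb Z^n$. The $E_\mu$ are then the polynomials used in \cite{AG19}.

An \newword{affine coroot} is a function $\gamma^\vee+n$ on $P\otimes\mathbb R$ with $\gamma\in\Phi$ and $n\in\mathbb Z$. The zero sets of these functions cut the space into \newword{alcoves}. The fundamental alcove $A$ is the set on which
\[ a_0=1-\varphi^\vee,\qquad a_i=\alpha_i^\vee\quad(1\le i\le r) \]
are positive, and $s_i$ is the reflection in the zero set of $a_i$. The group $\widetilde W=P\rtimes W$ acts on functions by $va=a\circ v^{-1}$. For $v=\tau_\lambda u$, where $\tau_\lambda$ is a translation and $u\in W$, set $\wt(v)=\lambda$ and $\dir(v)=u$. In this notation $s_0=\tau_\varphi s_\varphi$. The alcoves $vA$ and $vs_iA$ are separated by the zero set of $va_i$. We call the pair $(v,i)$ \newword{positive} if the linear part of $va_i$ is a positive coroot, and \newword{negative} otherwise.

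\subsection{Demazure--Lusztig operators}
\label{sec:ops}

Fix an integer $k\geq0$, the \newword{level}, and set
\[ b_0=k-\vartheta^\vee,\qquad b_c=\alpha_c^\vee\quad(1\le c\le r). \]
For $0\le c\le r$, define $\K$-linear operators on $\K[P]$ by
\[ \sigma_c\,x^\lambda=x^{\lambda-b_c(\lambda)\alpha_c},\qquad \pi_c=\frac{1-x^{-\alpha_c}\sigma_c}{1-x^{-\alpha_c}},\qquad G_c=(1-t)\pi_c+t\sigma_c . \]
These are the reflections, Demazure operators and Demazure--Lusztig operators of the affine root datum, acting on level $k$ weights with the factor $x^{k\Lambda_0}$ suppressed. The $G_c$ satisfy the braid relations and
\begin{equation}\label{e:quad}
G_c^2=(1-t)G_c+t ;
\end{equation}
see \cite{Lus89}. We also use $T_c=t^{1/2}G_c^{-1}$, so that $t^{1/2}T_c=G_c-(1-t)$. We write $G_w$ and $T_w$ for products along a reduced word for $w$.

Only the operators with $c=0$ depend on $k$. A ring over an operator indicates its level zero version. We have $\sigma_cx^\lambda=x^{\lambda-b_c(\lambda)\alpha_c}\mathring\sigma_c$ as operators. Substituting this into $t^{1/2}T_c=t\sigma_c+(1-t)(x^{\alpha_c}-1)^{-1}(1-\sigma_c)$ gives the operator identities
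\begin{equation}\label{e:comm}
T_c\,x^\lambda=\begin{cases} x^\lambda\,\Tz_c & \text{if } b_c(\lambda)=0,\\ x^{\lambda-\alpha_c}\,\Tz_c^{-1} & \text{if } b_c(\lambda)=1.\end{cases}
\end{equation}

The operators $\Tz_c$ represent the Hecke algebra of the affine Weyl group $W\ltimes M$, whose zeroth generator is $\tau_{\vartheta^*}s_\vartheta$. They give rise to the commuting \newword{Cherednik operators} $Y^\eta$ for $\eta\in M$, by the following rule \cite{Ram06,Gor07}. Take any gallery of type $(c_1,\ldots,c_m)$, minimal or not, from the fundamental alcove of $W\ltimes M$ to its translate by $\eta$. Then $Y^\eta=\Tz_{c_1}^{\pm1}\cdots\Tz_{c_m}^{\pm1}$, where the exponent is $+1$ exactly at the steps that cross a wall in the direction of a positive root. We need one standard consequence; compare \cite[\S3.3]{Mac03}.

\begin{lemma}\label{lem:Y}
Let $u\in W$, and let $\epsilon=\pm1$ be the sign of the root $u^{-1}\vartheta$. Then
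\[ T_{s_\vartheta u}=\Tz_0^{-\epsilon}\,T_u\,Y^{u^{-1}\vartheta^*}. \]
\end{lemma}

\begin{proof}
Follow a reduced word for $u^{-1}$, then the letter $0$, then a reduced word for $s_\vartheta u$. This gallery ends at $u^{-1}\tau_{\vartheta^*}u=\tau_{u^{-1}\vartheta^*}$. The steps of the first part increase the length of the direction and have exponent $-1$. The middle step moves in the direction $u^{-1}\vartheta$ and has exponent $\epsilon$. The steps of the last part decrease the length of the direction and have exponent $+1$. Hence $Y^{u^{-1}\vartheta^*}=T_u^{-1}\Tz_0^{\epsilon}T_{s_\vartheta u}$.
\end{proof}

\subsection{Intertwiners}
\label{sec:inter}

For an affine coroot $a=\gamma^\vee+n$, put $Y^a=q^{-d_\gamma n}Y^{\gamma^*}$. Set
\[ T_0^\vee=(x^\varphi T_{s_\varphi})^{-1},\qquad T_i^\vee=T_i\quad(1\le i\le r),\qquad X^v=x^{\wt(v)}T_{\dir(v)}\quad(v\in\widetilde W). \]
For $\mu\in P$, let $m_\mu$ be the shortest element of $\tau_\mu W$. Fix a reduced expression
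\[ m_\mu=\omega\, s_{i_1}\cdots s_{i_N},\qquad \omega A=A . \]
We use the following known facts.

\begin{theorem}[{\cite[\S\S2--3]{RY11}, \cite[\S2]{OS18}}]\label{thm:known}\leavevmode
\begin{enumerate}
\item We have $X^{vs_i}=X^vT_i^\vee$ if $(v,i)$ is positive, and $X^{vs_i}=X^v(T_i^\vee)^{-1}$ if $(v,i)$ is negative.
\item We have $Y^{\gamma^*}1=t^{h(\gamma)}$ for $\gamma\in\Phi$. The intertwiners
\[ \psi_i=T_i^\vee+\frac{t^{-1/2}(1-t)}{1-Y^{-a_i}}=(T_i^\vee)^{-1}+\frac{t^{-1/2}(1-t)Y^{-a_i}}{1-Y^{-a_i}} \]
satisfy $\psi_iY^a=Y^{s_ia}\psi_i$.
\item The polynomials $E_\mu=t^{-\ell(\dir(m_\mu))/2}X^\omega\psi_{i_1}\cdots\psi_{i_N}1$ form a basis of $\K[P]$, and $x^\mu$ has coefficient $1$ in $E_\mu$.
\end{enumerate}
\end{theorem}

The alcove $m_\mu^{-1}A$ lies in the dominant chamber. Therefore the inversions of $m_\mu$ have the form
\[ \beta_j=s_{i_N}\cdots s_{i_{j+1}}a_{i_j}=n_j-\gamma_j^\vee,\qquad \gamma_j\in\Phi^+,\quad n_j\geq1 . \]
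Define
\[ e_j=d_{\gamma_j}n_j,\qquad z_j=q^{e_j}t^{h(\gamma_j)},\qquad F_j=\psi_{i_{j+1}}\cdots\psi_{i_N}1 . \]
Both exponents in $z_j$ are positive, and Theorem~\ref{thm:known}(2) gives
\begin{equation}\label{e:eig}
Y^{-a_{i_j}}F_j=z_jF_j .
\end{equation}

\section{Deformed Demazure characters}
\label{sec:dem}

From now on $k\in\{1,2,\ldots,\infty\}$. When $k=\infty$, the index $c=0$ is omitted. In \S\ref{sec:basis}, we define the polynomials $H^{(k)}_\nu$. In \S\ref{sec:action}, we show that the operators $G_c$ act on them with nonnegative coefficients.

\subsection{Definition}
\label{sec:basis}

The \newword{level $k$ alcove} $\A_k$ is the set on which all the $b_c$ are positive, so $\A_\infty$ is the dominant chamber. It contains $A$ and is bounded by zero sets of affine coroots. The reflections in its walls, also denoted by $\sigma_c$, generate a Coxeter group $W_k$ with fundamental domain $\overline{\A_k}$. The operators $\sigma_c$ give an action of $W_k$ on $\K[P]$.

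\begin{definition}\label{def:H}
For $\nu\in P$, write $\nu=w\lambda$ with $w\in W_k$ and $\lambda\in\overline{\A_k}$. Define the integer $e$ by $w\,x^\lambda=q^{-e}x^\nu$. The \newword{deformed Demazure character} of level $k$ is
\[ H^{(k)}_\nu=q^{e}\,G_w\,x^\lambda . \]
\end{definition}

This does not depend on the choice of $w$. Indeed, the stabilizer of $\lambda$ is generated by the $\sigma_c$ with $b_c(\lambda)=0$, and for these $\sigma_cx^\lambda=G_cx^\lambda=x^\lambda$.

At $t=0$ we have $G_c=\pi_c$. By the Demazure character formula \cite{Kum02}, the specialization $\key^{(k)}_\nu$ of $H^{(k)}_\nu$ is the character of a level $k$ affine Demazure module, normalized so that its generating extremal vector contributes $x^\nu$. For $k=\infty$, it is the finite Demazure character $\key_\nu$.

\subsection{Action of the operators}
\label{sec:action}

\begin{lemma}\label{lem:action}
The $H^{(k)}_\nu$ are linearly independent over $\K$. Moreover,
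\[ G_cH^{(k)}_\nu=\begin{cases}\xi\,H^{(k)}_{\sigma_c\nu} & \text{if } b_c(\nu)\geq0,\\[2pt] (1-t)H^{(k)}_\nu+t\,\xi\,H^{(k)}_{\sigma_c\nu} & \text{if } b_c(\nu)<0,\end{cases} \]
where $\xi=q^{-b_0(\nu)}$ if $c=0$ and $\xi=1$ otherwise.
\end{lemma}

\begin{proof}
The $H^{(k)}_\nu$ are polynomial in $t$, and at $t=1$ they become the monomials $x^\nu$. This proves independence.

Write $\nu=w\lambda$. If $b_c(\nu)>0$, then $w\A_k$ and $\A_k$ lie on the same side of the zero set of $b_c$, so $\sigma_cw>w$. If $b_c(\nu)=0$, we may replace $w$ by $\sigma_cw$ if necessary to arrange the same inequality. In both cases $G_cG_w=G_{\sigma_cw}$, and $\sigma_cx^\nu=\xi x^{\sigma_c\nu}$ gives the first formula. If $b_c(\nu)<0$, the first formula gives $H^{(k)}_\nu=\xi\,G_cH^{(k)}_{\sigma_c\nu}$, and the second follows from Eq.~\eqref{e:quad}.
\end{proof}

The operators in our formula are
\begin{equation}\label{e:R}
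R_c(z)=G_c+\frac{(1-t)z}{1-z}=t^{1/2}T_c+\frac{1-t}{1-z}.
\end{equation}
The second expression arises in the proof of the formula, and the first exhibits its positivity.

\section{Confined alcove walks}
\label{sec:walks}

We now expand the product of intertwiners from the left while staying inside $\A_k$. In \S\ref{sec:stats}, we define the walks and their statistics. In \S\ref{sec:boundary}, we analyze a step that would leave $\A_k$. In \S\ref{sec:expansion}, we prove the formula and deduce positivity.

\subsection{Walks and their statistics}
\label{sec:stats}

\begin{definition}
A subset $J\subseteq\{1,\ldots,N\}$ determines the \newword{walk}
\[ v_0=\omega,\qquad v_j=\begin{cases}v_{j-1} & \text{if } j\in J,\\ v_{j-1}s_{i_j} & \text{if } j\notin J.\end{cases} \]
The elements of $J$ are the \newword{folds}, and $\wt(J)=\wt(v_N)$. The walk is \newword{$k$-confined} if $v_jA\subseteq\A_k$ for all $j$. We denote the set of $k$-confined walks by $\Wk_k(\mu)$.
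\end{definition}

Step $j$ is positive or negative according to the pair $(v_{j-1},i_j)$, and $J^-$ denotes the set of negative folds. In a confined walk, step $j$ is a \newword{boundary step of type $c$} if $v_{j-1}a_{i_j}=b_c$, and an \newword{interior step} if there is no such $c$. Adjacent alcoves are separated by a single hyperplane. Hence a boundary step must be a fold, while an interior step may be a fold or a crossing. A boundary step is negative exactly when it has type $0$.

We write $J^\circ$ for the set of interior folds, $j_1<\cdots<j_m$ for the boundary folds, and $c_1,\ldots,c_m$ for their types. Note that $\wt(J)\in\overline{\A_k}$.

Define elements of $W$ by $u_0=\dir(m_\mu)$, with $u_j=u_{j-1}s_{\gamma_j}$ for $j\in J$ and $u_j=u_{j-1}$ otherwise. The \newword{height} and \newword{defect} of $J$ are
\[ \hgt(J)=\sum_{j\in J^-}e_j,\qquad \df(J)=\sum_{j\in J}\frac{\ell(u_j)-\ell(u_{j-1})-1}{2}+\sum_{j\in J^-}h(\gamma_j). \]
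The next lemma is the degree computation of \cite{OS18}.

\begin{lemma}\label{lem:def}
We have $u_N=\dir(v_N)$, and $\df(J)$ is a nonnegative integer. It vanishes if and only if every $j\in J$ satisfies
\begin{equation}\label{e:QBG}
\ell(u_j)=\ell(u_{j-1})+1\qquad\text{or}\qquad \ell(u_j)=\ell(u_{j-1})+1-2h(\gamma_j).
\end{equation}
\end{lemma}

\begin{proof}
Put $\hat v_j=v_js_{i_{j+1}}\cdots s_{i_N}$, so that $\hat v_0=m_\mu$ and $\hat v_N=v_N$. Then $\hat v_j=\hat v_{j-1}s_{\beta_j}$ for $j\in J$, and $\hat v_j=\hat v_{j-1}$ otherwise. Hence $u_j=\dir(\hat v_j)$.

Since $v_{j-1}a_{i_j}=-\hat v_{j-1}\beta_j$ has linear part $u_{j-1}\gamma_j^\vee$, step $j$ is positive exactly when $u_{j-1}s_{\gamma_j}>u_{j-1}$. A reflection changes the length by an odd number. Thus a positive fold contributes a nonnegative integer to $\df(J)$, and this integer is zero exactly in the first case of Eq.~\eqref{e:QBG}.

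For $\gamma\in\Phi^+$ we have $\ell(s_\gamma)\le 2h(\gamma)-1$. This follows by induction on $h(\gamma)$, conjugating by a simple reflection that lowers $\gamma$. Thus a negative fold also contributes a nonnegative integer, which is zero exactly in the second case.
\end{proof}

The two cases of Eq.~\eqref{e:QBG} define the edges of the \newword{quantum Bruhat graph}.

\subsection{Steps at the boundary}
\label{sec:boundary}

Crossing a wall multiplies $X^v$ by an operator on the right. At a wall of the dominant chamber, this can be traded for multiplication on the left. At the remaining wall of $\A_k$, the same trade is possible after applying both sides to an eigenvector.

\begin{lemma}\label{lem:boundary}
Suppose that $va_i=b_c$, and let $F\in\K[P]$ satisfy $Y^{-a_i}F=zF$. Then
\[ X^{vs_i}F=\begin{cases}T_c\,X^vF & \text{if } c\neq0,\\ z\,T_0\,X^vF & \text{if } c=0,\end{cases} \]
where $T_0$ is taken at level $k$.
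\end{lemma}

\begin{proof}
Write $v=\tau_\lambda u$. Then $b_c(\lambda)=(va_i)(\lambda)=a_i(0)$, which is $1$ if $i=0$ and $0$ otherwise. Hence Eq.~\eqref{e:comm} applies to $T_cx^\lambda$. Comparing the linear parts of $va_i$ and $b_c$ leads to four cases.

\emph{Case 1: $c\neq0$ and $i\neq0$.} Here $u\alpha_i=\alpha_c$, so $us_i=s_cu>u$. Therefore
\[ T_cX^v=x^\lambda T_cT_u=x^\lambda T_{us_i}=X^{vs_i}. \]

\emph{Case 2: $c\neq0$ and $i=0$.} Here $u\varphi=-\alpha_c$, so $s_cu<u$ and $vs_0=\tau_{\lambda-\alpha_c}s_cu$. Therefore
\[ T_cX^v=x^{\lambda-\alpha_c}T_c^{-1}T_u=x^{\lambda-\alpha_c}T_{s_cu}=X^{vs_0}. \]

\emph{Case 3: $c=0$ and $i\neq0$.} Here $u^{-1}\vartheta=-\alpha_i$ and $us_i=s_\vartheta u$. Lemma~\ref{lem:Y} with $\epsilon=-1$ gives $T_{us_i}=\Tz_0T_uY^{-a_i}$. Therefore
\[ X^{vs_i}F=z\,x^\lambda\Tz_0T_uF=z\,T_0X^vF . \]

\emph{Case 4: $c=0$ and $i=0$.} Here $u^{-1}\vartheta=\varphi$ and $vs_0=\tau_{\lambda+\vartheta}s_\vartheta u$. Since $Y^{-a_0}=qY^{\varphi^*}$, Lemma~\ref{lem:Y} with $\epsilon=1$ gives $T_{s_\vartheta u}F=q^{-1}z\,\Tz_0^{-1}T_uF$. As $q^{-1}x^\vartheta=x^{-\alpha_0}$, we obtain
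\[ X^{vs_0}F=z\,x^{\lambda-\alpha_0}\Tz_0^{-1}T_uF=z\,T_0X^vF .\qedhere \]
\end{proof}

\subsection{The expansion}
\label{sec:expansion}

\begin{theorem}\label{thm:main}
For every $\mu\in P$ and $k\in\{1,2,\ldots,\infty\}$, we have
\begin{equation}\label{e:main}
E_\mu(x;q,t)=\sum_{J\in\Wk_k(\mu)}q^{\hgt(J)}\,t^{\df(J)}\prod_{j\in J^\circ}\frac{1-t}{1-z_j}\;R_{c_1}(z_{j_1})\cdots R_{c_m}(z_{j_m})\,x^{\wt(J)} .
\end{equation}
\end{theorem}

\begin{proof}
Let $vA\subseteq\A_k$. Put $\zeta=1$ if $(v,i_j)$ is positive and $\zeta=z_j$ if it is negative. In $F_{j-1}=\psi_{i_j}F_j$, use the first expression for $\psi_{i_j}$ in the positive case and the second in the negative case. By Theorem~\ref{thm:known}(1) and Eq.~\eqref{e:eig},
\begin{equation}\label{e:interior}
X^vF_{j-1}=X^{vs_{i_j}}F_j+t^{-1/2}\zeta\,\frac{1-t}{1-z_j}\,X^vF_j .
\end{equation}
If $va_{i_j}=b_c$, then Lemma~\ref{lem:boundary} says that the first term on the right is $\zeta\,T_cX^vF_j$. By Eq.~\eqref{e:R}, in this case
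\begin{equation}\label{e:bdry}
X^vF_{j-1}=t^{-1/2}\zeta\,R_c(z_j)\,X^vF_j .
\end{equation}

Now start from $X^\omega F_0$. For $j=1,\ldots,N$ in turn, expand each term by Eq.~\eqref{e:interior} at an interior step and by Eq.~\eqref{e:bdry} at a boundary step. Every alcove that occurs lies in $\A_k$, and the resulting terms are indexed by $\Wk_k(\mu)$. Operators produced by earlier steps remain to the left of those produced later. Therefore
\[ X^\omega F_0=\sum_{J\in\Wk_k(\mu)}t^{-|J|/2}\prod_{j\in J^-}z_j\prod_{j\in J^\circ}\frac{1-t}{1-z_j}\;R_{c_1}(z_{j_1})\cdots R_{c_m}(z_{j_m})\,X^{v_N}1 . \]
By Lemma~\ref{lem:def}, we have $X^{v_N}1=t^{\ell(u_N)/2}x^{\wt(J)}$. Multiply by $t^{-\ell(u_0)/2}$ and apply Theorem~\ref{thm:known}(3). The monomial in $q$ and $t$ attached to $J$ is
\[ t^{(\ell(u_N)-\ell(u_0)-|J|)/2}\prod_{j\in J^-}z_j=q^{\hgt(J)}t^{\df(J)} .\qedhere \]
\end{proof}

Let $\mathbb S$ be the semiring generated by $q$, $t$, $1-t$ and the fractions $1/(1-q^at^b)$ with $a,b\geq1$.

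\begin{corollary}\label{cor:pos}
The $H^{(k)}_\nu$ form a basis of $\K[P]$. The coefficients of
\[ E_\mu(x;q,t)=\sum_\nu K^{(k)}_{\nu,\mu}(q,t)\,H^{(k)}_\nu \]
lie in $\mathbb S[q^{-1}]$, and they lie in $\mathbb S$ when $k=\infty$. In particular, they are nonnegative for $0<q<1$ and $0\le t\le1$.
\end{corollary}

\begin{proof}
Since $\wt(J)\in\overline{\A_k}$, we have $x^{\wt(J)}=H^{(k)}_{\wt(J)}$. By Lemma~\ref{lem:action} and Eq.~\eqref{e:R}, each $R_c(z_j)$ acts on the $H^{(k)}_\nu$ with coefficients in $\mathbb S[q^{-1}]$, and with coefficients in $\mathbb S$ if $c\neq0$. The scalars in Eq.~\eqref{e:main} lie in $\mathbb S$ by Lemma~\ref{lem:def}. Finally, the $H^{(k)}_\nu$ are independent and their span contains the basis $E_\mu$.
\end{proof}

\begin{example}\label{ex:300}
Take $\mathfrak{gl}_3$, $\mu=(3,0,0)$ and $k=\infty$. Then $m_\mu=\tau_{(1,1,1)}s_0s_2s_1s_0$ and $(z_1,z_2,z_3,z_4)=(q^2t,\,q^2t^2,\,qt,\,qt^2)$. Write $f_j=(1-t)/(1-z_j)$. There are eight confined walks, with the following terms.
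\[
\begin{array}{l|l@{\qquad\quad}l|l}
J&\text{term}&J&\text{term}\\ \hline
\varnothing & x^{300} & \{4\} & qt\,f_4\,x^{210}\\
\{3,4\} & q\,f_3\,R_2(z_4)\,x^{210} & \{2,4\} & q^2t\,f_2\,R_1(z_4)\,x^{210}\\
\{1,2,3\} & q^2f_1\,R_2(z_2)R_1(z_3)\,x^{210} & \{2,3\} & q^3t\,f_2f_3\,x^{111}\\
\{1,2,3,4\} & q^3f_1f_4\,R_2(z_2)R_1(z_3)\,x^{111} & \{2,3,4\} & q^3t^2f_2f_3f_4\,x^{210}
\end{array}
\]
The four walks on the left are those of defect zero.
\end{example}

\section{Combinatorial formulas}
\label{sec:formulas}

In \S\ref{sec:HL}, we identify the basis at $k=\infty$ and symmetrize. In \S\ref{sec:zero}, we set $t=0$ to obtain Demazure expansions. In \S\ref{sec:koorn}, we extend the positivity to the remaining affine root systems.

\subsection{Hall--Littlewood polynomials}
\label{sec:HL}

The following identification is known \cite{Ion08}. We derive it from Theorem~\ref{thm:main} in order to have it in our conventions.

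\begin{proposition}\label{prop:HL}
For every $\mu\in P$, we have $H^{(\infty)}_\mu=E_\mu(x;0,t)$.
\end{proposition}

\begin{proof}
Let $J_0$ be the unique $\infty$-confined walk with no interior folds. Compare it with the minimal gallery $g_j=\omega s_{i_1}\cdots s_{i_j}$. By induction, $g_j=w_jv_j$, where $w_j=s_{c_1}s_{c_2}\cdots$ is the product over the boundary folds up to step $j$. The boundary steps are those at which the gallery crosses a hyperplane through the origin, and there are $\ell(w_N)$ of these. Hence $s_{c_1}\cdots s_{c_m}$ is reduced, and it sends $\wt(J_0)$ to $\mu$.

At an interior step of $J_0$, the wall misses the origin. By minimality, $g_{j-1}A$ lies on the same side of its wall as the origin. The same then holds for the dominant alcove $v_{j-1}A$, so the step is negative. Any other confined walk first departs from $J_0$ at such a step, and so has positive height.

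Setting $q=0$ in Eq.~\eqref{e:main} now gives $E_\mu(x;0,t)=t^{\df(J_0)}H^{(\infty)}_\mu$. Since $H^{(\infty)}_\mu$ is polynomial in $t$ and $x^\mu$ has coefficient $1$ on the left, we have $\df(J_0)=0$.
\end{proof}

For $\lambda$ dominant, let $W_\lambda(t)$ be the Poincar\'e polynomial of its stabilizer in $W$. The \newword{symmetric Macdonald polynomial} satisfies $W_\lambda(t)P_\lambda(x;q,t)=UE_\lambda$, where $U=\sum_{w\in W}t^{\ell(w)/2}T_w$; see \cite[\S2]{OS18}. We obtain a nonnegative expansion into Hall--Littlewood polynomials.

\begin{corollary}
For $\lambda$ dominant, we have
\[ P_\lambda(x;q,t)=\sum_{J\in\Wk_\infty(\lambda)}q^{\hgt(J)}t^{\df(J)}\prod_{j\in J^\circ}\frac{1-t}{1-z_j}\prod_{j\in J\setminus J^\circ}\frac{1-tz_j}{1-z_j}\;\frac{W_{\wt(J)}(t)}{W_\lambda(t)}\,P_{\wt(J)}(x;0,t). \]
\end{corollary}

\begin{proof}
Apply $U$ to Eq.~\eqref{e:main}. Since $UT_c=t^{1/2}U$ for $c\neq0$, we have $UR_c(z)=\frac{1-tz}{1-z}U$. By Proposition~\ref{prop:HL}, we have $Ux^\nu=W_\nu(t)P_\nu(x;0,t)$ for $\nu$ dominant.
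\end{proof}

\subsection{Explicit Demazure expansions}
\label{sec:zero}

At $t=0$, Lemma~\ref{lem:action} says that $\pi_c$ sends each Demazure character to a single Demazure character, up to a power of $q$. The following definition records which one.

\begin{definition}
For $J\in\Wk_k(\mu)$, start with $\nu=\wt(J)$ and $\sh=0$. For $c=c_m,\ldots,c_1$ in this order, do nothing if $b_c(\nu)\le0$. If $b_c(\nu)>0$, add $b_0(\nu)$ to $\sh$ in case $c=0$, and then replace $\nu$ by $\sigma_c\nu$. Denote the final values by $\nu(J)$ and $\sh(J)$.
\end{definition}

For $k=\infty$ we have $\sh(J)=0$. If moreover the type is A, each step sorts two adjacent entries of $\nu$ into increasing order.

\begin{corollary}\label{cor:zero}
For every $\mu\in P$ and $k\in\{1,2,\ldots,\infty\}$, we have
\[ E_\mu(x;q,0)=\sum_{J}q^{\hgt(J)-\sh(J)}\,\key^{(k)}_{\nu(J)} , \]
where the sum is over the $J\in\Wk_k(\mu)$ whose folds all satisfy Eq.~\eqref{e:QBG}. All the exponents are nonnegative.
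\end{corollary}

\begin{proof}
Every $z_j$ is divisible by $t$. Hence at $t=0$ we have $(1-t)/(1-z_j)=1$ and $R_c(z_j)=\pi_c$, and only walks of defect zero remain in Eq.~\eqref{e:main}. The formula follows from Lemmas~\ref{lem:action} and~\ref{lem:def}. The case $k=\infty$ shows that $E_\mu(x;q,0)$ is a polynomial in $q$. Each $\key^{(k)}_\nu$ has nonnegative coefficients and contains $x^\nu$, so no negative exponent can occur.
\end{proof}

In type A with $k=\infty$, this recovers Eq.~\eqref{e:AG} together with a formula for $K_{a,b}(q)$. For instance, Example~\ref{ex:300} gives
\[ E_{(3,0,0)}(x;q,0)=\key_{(3,0,0)}+q\,\key_{(2,0,1)}+q^2\key_{(1,0,2)}+q^3\key_{(1,1,1)} . \]
In case (d) with $k=1$, we have $\A_1=A$. There is then a single confined walk, and we recover the theorem of Sanderson and Ion. In case (u), the region $\A_1$ can contain several alcoves.

\begin{example}
Take $\Phi=C_2$ in case (u), with $\mu=(2,0)$ and $k=1$. Then $m_\mu=s_0s_2s_0$ and $(z_1,z_2,z_3)=(qt,qt^2,qt^3)$. The confined walks are $\{2\}$, $\{1,2\}$, $\{2,3\}$ and $\{1,2,3\}$, and their defects are $0,0,1,1$. Hence
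\[ E_{(2,0)}(x;q,0)=q\,\pi_0(1)+q\,\pi_2(x_1x_2)=\key^{(1)}_{(2,0)}+q\,\key^{(1)}_{(1,-1)}, \]
where $\key^{(1)}_{(2,0)}=x_1^2+q$ and $\key^{(1)}_{(1,-1)}=x_1x_2+x_1x_2^{-1}$.
\end{example}

\subsection{Unequal parameters and Koornwinder polynomials}
\label{sec:koorn}

Macdonald's theory \cite[\S1.4]{Mac03} has three cases. Two are (u) and (d), with one Hecke parameter for each root length. The third is the \newword{Koornwinder case} (K). Here $\Phi=B_r$ with the conventions of (d), and $P$ is replaced by the root lattice $\mathbb Z^r$, so that $b_0(\lambda)=k-2\lambda_1$ and $b_r(\lambda)=2\lambda_r$. The remaining affine root systems are specializations of (K).

We recall the general setting from \cite[\S2]{OS18}. Write $[p]=p^{-1}-p$. Each index $c$ carries a pair of parameters $(p_c,p_c')$, and
\[ \Tz_c=p_c\,\mathring\sigma_c-\frac{[p_c]+[p_c']x^{\alpha_c}}{1-x^{2\alpha_c}}\,(1-\mathring\sigma_c). \]
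There are also dual pairs $(\check p_i,\check p_i')$. In cases (u) and (d), $p_c=p_c'$ is the parameter of $\alpha_c$ (of $\vartheta$ if $c=0$), and $\check p_i=\check p_i'$ is the parameter of $\alpha_i$ (of $\varphi$ if $i=0$). In case (K), all parameters with index strictly between $0$ and $r$ are equal, the four parameters $p_0,p_0',p_r,p_r'$ are free, and
\[ (\check p_r,\check p_r')=(p_r,p_0),\qquad (\check p_0,\check p_0')=(p_r',p_0'). \]
The case treated so far is the one in which all parameters equal $t^{1/2}$.

Theorem~\ref{thm:known} remains valid with three changes. The normalizing factor in part (3) is a monomial in the parameters, the eigenvalues are determined by $Y^{\alpha_i^*}1=\check p_i\check p_i'$, and
\[ \psi_i=T_i^\vee+f_i^+(Y^{-a_i})=(T_i^\vee)^{-1}+f_i^-(Y^{-a_i}),\qquad f_i^+(z)=\frac{[\check p_i]+[\check p_i']z}{1-z^2},\qquad f_i^-(z)=\frac{[\check p_i]z^2+[\check p_i']z}{1-z^2}. \]

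In cases (u) and (d), define $T_0$ at level $k$ by using $\sigma_0$ in place of $\mathring\sigma_0$. In case (K), define
\[ T_0=\begin{cases}x_1^{n}\,\Tz_0\,x_1^{-n} & \text{if } k=2n,\\ x_1^{n}\,x^{-\alpha_0}\Tz_0^{-1}\,x_1^{-n} & \text{if } k=2n+1.\end{cases} \]
Then Eq.~\eqref{e:comm} continues to hold. The quadratic relations in \cite[\S2]{OS18} give $T_c^{-1}=T_c+[p_c]$, except that in case (K) with $k$ odd we have $T_0^{-1}=T_0+[p_0']$.

The braid relations also hold. In case (K) with $r\geq2$, the operator $T_0$ commutes with $T_2,\ldots,T_r$. Conjugation by $(x_1x_2)^n$ reduces its relation with $T_1$ to levels $0$ and $1$. At level $1$, Eq.~\eqref{e:comm} gives
\[ T_0T_1T_0T_1=q^{-2}x_1x_2\,(\Tz_0T_1\Tz_0)^{-1}T_1,\qquad T_1T_0T_1T_0=q^{-2}x_1x_2\,T_1(\Tz_0T_1\Tz_0)^{-1}, \]
and these agree by the relation at level $0$.

For $\nu=w\lambda$ as in Definition~\ref{def:H} with $w$ shortest, put $\widetilde H^{(k)}_\nu=(T_{w^{-1}})^{-1}x^\lambda$. For equal parameters, this is $H^{(k)}_\nu$ times a monomial in $q$ and $t^{1/2}$.

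\begin{theorem}\label{thm:koorn}
In each of the cases {\rm(u)}, {\rm(d)} and {\rm(K)}, suppose that $0<q<1$ and that all Hecke parameters lie in $(0,1]$. Then for every $k\in\{1,2,\ldots,\infty\}$, each $E_\mu$ is a nonnegative linear combination of the $\widetilde H^{(k)}_\nu$. For $k=\infty$, these are positive multiples of the polynomials $E_\nu|_{q=0}$.
\end{theorem}

\begin{proof}
All the numbers $[p]$ are nonnegative. The eigenvalues in Eq.~\eqref{e:eig} satisfy $0<z_j<1$, so $f_i^\pm(z_j)\geq0$. Exactly as in Lemma~\ref{lem:action}, the braid and quadratic relations show that each $T_c^{-1}$ preserves the cone spanned by the $\widetilde H^{(k)}_\nu$.

Lemmas~\ref{lem:Y} and~\ref{lem:boundary} do not involve the parameters and remain valid. We may therefore expand $X^\omega F_0$ as in the proof of Theorem~\ref{thm:main}. An interior fold contributes the scalar $f_i^\pm(z)$, where $i=i_j$ and $z=z_j$. Each walk ends in a positive multiple of $x^{\wt(J)}$, which lies in the cone. It remains to show that the operators at boundary folds preserve the cone.

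A boundary fold of type $c\neq0$ contributes $T_c+f_i^+(z)$. Here $\check p_i=p_c$. Indeed, the roots matched in Cases 1 and 2 of Lemma~\ref{lem:boundary} have equal length. In case (K), Case 2 cannot occur, since it would require $c=r$ and $b_r(\lambda)=1$. Hence the operator equals $T_c^{-1}+f_i^-(z)$.

A boundary fold of type $0$ contributes $zT_0+f_i^-(z)$. Here $T_0^{-1}=T_0+[\check p_i']$. In cases (u) and (d), this again follows by comparing root lengths. In case (K), the parity of $b_0(\lambda)$ forces $i=r$ when $k$ is even and $i=0$ when $k$ is odd, and we have $\check p_r'=p_0$ and $\check p_0'=p_0'$. Hence the operator equals
\[ z\left(T_0^{-1}+\frac{[\check p_i]z+[\check p_i']z^2}{1-z^2}\right). \]
Both operators preserve the cone, which proves the first claim. Since $f_i^-(0)=0$, the argument of Proposition~\ref{prop:HL} proves the second.
\end{proof}

\subsection{Concluding remarks}

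Among bases that do not depend on $q$, the basis in Corollary~\ref{cor:pos} at $k=\infty$ is the best possible. Fix $t\in[0,1)$, and suppose that every $E_\mu(x;q,t)$ with $0<q<1$ is nonnegative in some basis of $\mathbb R[P]$. Letting $q\to0$ shows that every $E_\nu(x;0,t)$ is nonnegative in that basis, so the supposed positivity already follows from ours. Eq.~\eqref{e:neg} shows that the undeformed Demazure characters fail for every $t\in(0,1)$. The factor $1-t$ cannot be removed from $\mathbb S$ either, since
\[ K^{(\infty)}_{(1,1),(2,0)}(q,t)=\frac{q(1-t)}{1-qt} \]
has negative coefficients as a power series.

We leave two questions open. First, our proofs concern characters, and we do not construct modules or flags that realize Eq.~\eqref{e:main} for $t\neq0$. Second, one may ask whether $E_\mu(x;q,t)$ is nonnegative in the basis $E_\nu(x;q^n,t)$ for positive integers $n$. Corollary~\ref{cor:pos} is the limiting case $n=\infty$. In type A with $t=q^n$, symmetrizing would give the Schur positivity of $P_\lambda(x;q,q^n)$ for real $0<q<1$, which is predicted by a conjecture of Haglund; see \cite{Yoo12}. We do not prove or disprove this statement for finite $n\geq2$.

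\begin{thebibliography}{99}

\bibitem{Ale26} P. Alexandersson. Counterexamples to flagged LLT and nonsymmetric Macdonald atom positivity. arXiv:2611.16899.

\bibitem{Ass18} S. Assaf. Nonsymmetric Macdonald polynomials and a refinement of Kostka--Foulkes polynomials. \emph{Trans. Amer. Math. Soc.}, 370:8777--8796, 2018.

\bibitem{AG19} S. Assaf and N. Gonz\'alez. Demazure crystals for specialized nonsymmetric Macdonald polynomials. arXiv:1901.07520.

\bibitem{AG20} S. Assaf and N. Gonz\'alez. Affine Demazure crystals for specialized nonsymmetric Macdonald polynomials. arXiv:2002.04141.

\bibitem{BHMPS} J. Blasiak, M. Haiman, J. Morse, A. Pun, and G. Seelinger. Flagged LLT polynomials, nonsymmetric plethysm, and nonsymmetric Macdonald polynomials. arXiv:2506.09015.

\bibitem{BMP} J. Blasiak, J. Morse, and A. Pun. Demazure crystals and the Schur positivity of Catalan functions. arXiv:2007.04952.

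\bibitem{Che95} I. Cherednik. Nonsymmetric Macdonald polynomials. \emph{Internat. Math. Res. Notices}, (10):483--515, 1995.

\bibitem{Gor07} U. G\"ortz. Alcove walks and nearby cycles on affine flag manifolds. \emph{J. Algebraic Combin.}, 26:415--430, 2007.

\bibitem{Ion03} B. Ion. Nonsymmetric Macdonald polynomials and Demazure characters. \emph{Duke Math. J.}, 116:299--318, 2003.

\bibitem{Ion08} B. Ion. Standard bases for affine parabolic modules and nonsymmetric Macdonald polynomials. \emph{J. Algebra}, 319:3480--3517, 2008.

\bibitem{Jos03} A. Joseph. A decomposition theorem for Demazure crystals. \emph{J. Algebra}, 265:562--578, 2003.

\bibitem{Kno97} F. Knop. Integrality of two variable Kostka functions. \emph{J. Reine Angew. Math.}, 482:177--189, 1997.

\bibitem{Kum02} S. Kumar. \emph{Kac--Moody groups, their flag varieties and representation theory}. Birkh\"auser, 2002.

\bibitem{LLM02} V. Lakshmibai, P. Littelmann, and P. Magyar. Standard monomial theory for Bott--Samelson varieties. \emph{Compositio Math.}, 130:293--318, 2002.

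\bibitem{LNSSS} C. Lenart, S. Naito, D. Sagaki, A. Schilling, and M. Shimozono. A uniform model for Kirillov--Reshetikhin crystals III: nonsymmetric Macdonald polynomials at $t=0$ and Demazure characters. \emph{Transform. Groups}, 22:1041--1079, 2017.

\bibitem{Lus89} G. Lusztig. Affine Hecke algebras and their graded version. \emph{J. Amer. Math. Soc.}, 2:599--635, 1989.

\bibitem{Mac03} I. G. Macdonald. \emph{Affine Hecke algebras and orthogonal polynomials}. Cambridge University Press, 2003.

\bibitem{MNS} O. Mandelshtam, H. Niergarth, and K. Singh. Positive expansions of permuted basement and quasisymmetric Macdonald polynomials at $t=0$. arXiv:2601.04409.

\bibitem{Nao12} K. Naoi. Weyl modules, Demazure modules and finite-dimensional representations of non-simply laced type. \emph{Adv. Math.}, 229:875--934, 2012.

\bibitem{OS18} D. Orr and M. Shimozono. Specializations of nonsymmetric Macdonald--Koornwinder polynomials. \emph{J. Algebraic Combin.}, 47:91--127, 2018. arXiv:1310.0279.

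\bibitem{Ram06} A. Ram. Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux. \emph{Pure Appl. Math. Q.}, 2:963--1013, 2006.

\bibitem{RY11} A. Ram and M. Yip. A combinatorial formula for Macdonald polynomials. \emph{Adv. Math.}, 226:309--331, 2011. arXiv:0803.1146.

\bibitem{San00} Y. Sanderson. On the connection between Macdonald polynomials and Demazure characters. \emph{J. Algebraic Combin.}, 11:269--275, 2000.

\bibitem{Sch06} C. Schwer. Galleries, Hall--Littlewood polynomials, and structure constants of the spherical Hecke algebra. \emph{Int. Math. Res. Not.}, 2006.

\bibitem{Yip12} M. Yip. A Littlewood--Richardson rule for Macdonald polynomials. \emph{Math. Z.}, 272:1259--1290, 2012.

\bibitem{Yoo12} M. Yoo. A combinatorial formula for the Schur coefficients of the integral form of the Macdonald polynomials in the two column and certain hook cases. \emph{Ann. Comb.}, 16:389--410, 2012.

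\end{thebibliography}

\end{document}
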